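\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\kahler}{K\"ahler }
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Convolution powers and extremal submanifolds]{Convolution powers of Bergman measures and extremal submanifolds of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An extremal \kahler metric on a compact manifold which is induced by a holomorphic immersion into $\CP^N$ is shown to be homogeneous, provided the manifold is toric (of any dimension) or has dimension at most three (with no symmetry assumed). This proves these cases of a conjecture of Loi, Salis and Zuddas, and shows that regular quantizations of such manifolds are homogeneous. In particular, the Bergman measures $\mu_k^z$ of a toric \kahler manifold are convolution powers only for products of Fubini-Study projective spaces, which answers a question of Zelditch and Zhou. The proof evaluates the scalar curvature on the zero divisor of the off-diagonal kernel and compares the result with its average.
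\end{abstract}

\maketitle

\section{Introduction}

Let $(L,h)\to (M,\omega)$ be a Hermitian line bundle with curvature $\omega>0$ over a compact connected \kahler manifold of dimension $m$. We write $\Pi_{h^k}(z,w)$ for the Bergman kernel of $H^0(M,L^k)$ and $\Pi_{h^k}(z)$ for the density of states. When the data are toric, with polytope $P$, open orbit $M^o$ and monomial sections $s_\alpha$, each $z\in M^o$ determines the probability measures
\begin{equation}\label{MU}
\mu_k^z=\frac1{\Pi_{h^k}(z)}\sum_{\alpha\in kP\cap\Z^m}\frac{|s_\alpha(z)|^2_{h^k}}{\|s_\alpha\|^2_{h^k}}\,\delta_{\alpha/k}.
\end{equation}
Zelditch and Zhou \cite{ZZ18} proved that $\mu_k^z$ obeys a central limit theorem, as if it were the law of the mean of $k$ independent copies of a lattice random vector. For the Fubini-Study metric it is exactly such a law \cite{STZ03,D08}. They raised the problem of finding all metrics with this property, that is, all $h$ for which $\Pi_{h^k}$ is a constant multiple of $(\Pi_h)^k$, and noted that it was open even in the toric case. We solve it for toric manifolds of every dimension, and for all manifolds of dimension at most three, by proving a rigidity theorem for submanifolds of projective space.

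\subsection{Extremal submanifolds}
A \kahler metric is {\it extremal} if the $(1,0)$ gradient of its scalar curvature $S$ is holomorphic. This includes all metrics of constant scalar curvature. It is {\it projectively induced} if it is the pullback of the Fubini-Study form $\omega_{FS}$ under a holomorphic immersion into some $\CP^N$, $N<\infty$. Loi, Salis and Zuddas \cite[Conjecture 1(ii)]{LSZ} conjectured that a metric with both properties comes from a homogeneous metric on a flag manifold. The main result is the following.

\begin{theo}\label{MAIN}
Let $\omega$ be a projectively induced extremal \kahler metric on a compact connected complex manifold $M$.
\begin{enumerate}
\item If $M$ is toric, then $(M,\omega)\cong\prod_j(\CP^{r_j},a_j\omega_{FS})$ with positive integers $a_j$.
\item If $\dim M\le 3$, then $\omega$ is homogeneous, and $M$ is a product of projective spaces, the quadric threefold, or the manifold $\FF$ of full flags in $\C^3$.
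\end{enumerate}
\end{theo}

Nothing is assumed about the codimension, the \kahler class or the sign of $S$.

\subsection{Convolution powers and regular quantizations}
Following \cite{CGR}, $(L,h)$ is called a {\it regular quantization} if $\Pi_{h^k}(z)$ is constant for all large $k$. Homogeneous metrics on flag manifolds are regular. Whether there are other compact examples is an open problem, recorded for instance in \cite{ALZ,CL}.

\begin{cor}\label{REG}
Suppose that $M$ is toric or that $\dim M\le3$. The following are equivalent:
\begin{enumerate}
\item $\Pi_{h^k}(z,w)=C_k\Pi_h(z,w)^k$ with constants $C_k$, for infinitely many $k$;
\item $\Pi_{h^k}(z)$ is constant for infinitely many $k$;
\item $M$ is a flag manifold and $\omega$ is homogeneous.
\end{enumerate}
In that case {\rm (1)} and {\rm (2)} hold for all $k$.
\end{cor}

Let $D_{1/k}$ denote dilation of measures by $1/k$.

\begin{cor}\label{CONV}
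In the toric setting, suppose that $\mu_k^z=D_{1/k}(\mu_1^z)^{*k}$ for one $z\in M^o$ and infinitely many $k$. Then $(M,\omega)\cong\prod_j(\CP^{r_j},a_j\omega_{FS})$. Conversely, for these metrics the identity holds for all $z$ and $k$.
\end{cor}

\subsection{Finite exponential families}
The toric statement needs neither a smooth compactification nor a lattice. For a convex function $\varphi(\rho)$ with $H=\Hess\varphi>0$, the toric metric with potential $\varphi$ has scalar curvature
\begin{equation}\label{ABREU}
S=-\Tr\big(H^{-1}\Hess\log\det H\big),
\end{equation}
and it is extremal exactly when $S$ is an affine function of $\nabla\varphi$ \cite{Ab98}.

\begin{theo}\label{EXP}
Let $\acal\subset\R^m$ be a finite set lying in no affine hyperplane, and let $\varphi(\rho)=\log\sum_{\alpha\in\acal}c_\alpha e^{\langle\alpha,\rho\rangle}$ with $c_\alpha>0$. Suppose that $S$ is an affine function of $\nabla\varphi$. Then, after an affine change of $\rho$ and up to an affine function,
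$$\varphi=\sum_j a_j\log\big(1+e^{\rho_{j,1}}+\dots+e^{\rho_{j,r_j}}\big),\qquad \sum_j r_j=m,$$
with positive integers $a_j$.
\end{theo}

In other words, the exponential family generated by $\sum c_\alpha\delta_\alpha$ is an affine image of a product of multinomial families.

\subsection{Method of proof}
A projectively induced metric has the potential $\log F(z,z)$, where $F(z,w)=\sum s_j(z)\overline{s_j(w)}$. The kernel $F$ must vanish somewhere off the diagonal. The scalar curvature continues to a rational function of $(z,w)$, and on suitable strata of $\{F=0\}$ its value depends only on orders of vanishing. For example, it equals $m(m+1)/a$ on a Levi non-degenerate component of multiplicity $a$. Finiteness of this value forces an extremal metric to have constant $S$, so the value equals the cohomological average of $S$. We prove that the average is at most this value, with equality only for flag manifolds.

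\subsection{Related results}
Flurin and Zelditch \cite{FZ} showed that $\mu_k^z$ is a sequence of convolution powers if and only if every $\Pi_{h^k}(z)$ is constant, and deduced that $S$ is then constant. Section \ref{CORSECT} follows their reduction. For constant scalar curvature or extremal metrics, homogeneity was known for complete intersections (see \cite{Ko67} and the discussion in \cite{LSZ}) and for radial potentials \cite{LSZ}. Theorem \ref{EXP} for $m=1$ and constant $S$ is due to Molitor \cite{Mo}. Compactness matters in Corollary \ref{REG}, since the Burns-Simanca metric is regular \cite{CL}.

More is known for Einstein metrics. Codimensions one and two were settled in \cite{Sm67,Ch67,Ts86}. Di Scala and Sombra \cite{DS} treated several families of toric manifolds by means of Newton polytopes. Loi and Caib\u{a}r \cite{LC} recently treated compact Einstein surfaces, and they report a preprint of Huang which classifies the compact toric Einstein examples. In the Einstein case $M$ is Fano \cite{Hu00} and the Monge-Amp\`ere determinant of $\log F$ is a power of $F$. Neither fact is available for the equations considered here.

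The continuation of the potential off the diagonal goes back to Calabi \cite{Ca53}. Lemma \ref{POLE} is a complexified and fibered version of Klembeck's computation \cite{Kl78} at a strictly pseudoconvex boundary. Lemma \ref{DON} is Donaldson's stability inequality \cite{D02}. We do not settle the conjecture for non-toric manifolds of dimension four or more.

\section{Background on scalar curvature off the diagonal}

\subsection{Complexified potentials}
For a holomorphic function $\varphi(z,w)$ on an open subset of $\C^m\times\C^m$, put $g(\varphi)=(\pa_{z_i}\pa_{w_j}\varphi)$. If $\det g(\varphi)\not\equiv0$, put
\begin{equation}\label{SDEF}
S(\varphi)=-\Tr\big(g(\varphi)^{-1}g(\log\det g(\varphi))\big)
=\frac{d}{d\epsilon}\Big|_{0}\log\det g\big(\varphi-\epsilon\log\det g(\varphi)\big).
\end{equation}
This function is invariant under separate coordinate changes in $z$ and in $w$, and under adding to $\varphi$ a function of $z$ or of $w$ alone. For $\varphi=\varphi(z+w)$ it reduces to \eqref{ABREU}. If $\varphi(z,\bar z)$ is a potential for $\omega$, then $S(z,\bar z)$ is the scalar curvature, normalized so that $S=m(m+1)$ for $\omega_{FS}$. If $S$ is constant on $M$, then
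\begin{equation}\label{AVG}
S=-m\,\frac{K_M\cdot L^{m-1}}{L^m}.
\end{equation}

We use Calabi's theorem \cite{Ca85} that the identity component of the isometry group of a compact extremal \kahler manifold is a maximal compact subgroup of $\mathrm{Aut}^0(M)$. Thus an extremal metric on a toric manifold becomes torus invariant after an automorphism, and an extremal metric on a flag manifold is homogeneous. For Theorem \ref{MAIN} it therefore suffices to identify the complex manifold $M$.

\subsection{The scalar curvature at a logarithmic pole}
Let $t(z,w)$ be holomorphic. At a zero of $t$ where $\pa_zt\neq0\neq\pa_wt$, the {\it Levi form} is the restriction of $g(t)$ to $\ker\pa_zt\times\ker\pa_wt$. Put
$$J(t)=\det\begin{pmatrix}t&\pa_wt\\ \pa_zt&g(t)\end{pmatrix}=t^{m+1}\det g(\log t).$$
At a zero of $t$ we have $J(t)\ne0$ exactly when $\pa_zt\neq0\neq\pa_wt$ and the Levi form is non-degenerate.

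Now split $z=(z',z'')$ and $w=(w',w'')$ with $z',w'\in\C^r$, $1\le r\le m$. Primes on $g,J,S$ indicate the variables in which they are computed. For $r=m$ we put $\det g''=1$ and $S''=0$.

\begin{lem}\label{POLE}
Let $\varphi=a\log t+\psi$ with $a>0$. Suppose that $t=t(z',w')$ and $\psi$ are holomorphic near a zero of $t$ at which $J'(t)\neq0$ and $\det g''(\psi)\ne0$. Then $\det g(\varphi)\not\equiv0$, the function $S(\varphi)$ is holomorphic near this point, and
$$S(\varphi)=\frac{r(r+1)}a+S''(\psi)\qquad\text{on }\{t=0\}.$$
\end{lem}

\begin{proof}
The matrix $g(\log t)$ is $g(t)/t$ plus a rank one matrix of order $t^{-2}$, so its $j\times j$ minors are $O(t^{-j-1})$. It is supported in the primed $r\times r$ block. Hence, for any constant $b$ and any holomorphic $\chi$, the function $t^{r+1}\det g(b\log t+\chi)$ is holomorphic and
\begin{equation}\label{LEAD}
t^{r+1}\det g(b\log t+\chi)=b^rJ'(t)\det g''(\chi)\qquad\text{on }\{t=0\}.
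\end{equation}
In particular $\det g(\varphi)=t^{-r-1}U$ with $U$ a unit. Apply \eqref{LEAD} with $b=a+\epsilon(r+1)$ and $\chi=\psi-\epsilon\log U$. By \eqref{SDEF}, $S(\varphi)$ is holomorphic, and on $\{t=0\}$ it equals
$$\frac{r(r+1)}a-\Tr\big(g''(\psi)^{-1}g''(\log U)\big).$$
The derivatives in $z'',w''$ are tangent to $\{t=0\}$ and annihilate $J'(t)$. So $U$ may be replaced here by $\det g''(\psi)$.
\end{proof}

\subsection{\label{CORSECT}Proof of Corollaries \ref{REG} and \ref{CONV} from Theorem \ref{MAIN}}
By \cite{Z98,Lu00},
\begin{equation}\label{TYZ}
\Pi_{h^k}(z)=c_mk^m\big(1+S(z)/2k+O(k^{-2})\big).
\end{equation}
Suppose that $\Pi_{h^k}(z)=C_k\Pi_h(z)^k$ for infinitely many $k$. Since $\Pi_{h^k}(z)/\Pi_{h^k}(z')\to1$, the function $\Pi_h$ is constant, and so are these $\Pi_{h^k}$. Thus (1) implies (2) in Corollary \ref{REG}. If (2) holds, then $S$ is constant by \eqref{TYZ}, and for some large $k$ the Kodaira embedding by an orthonormal basis pulls $\omega_{FS}$ back to $k\omega$. Theorem \ref{MAIN} gives (3). If (3) holds, then every $\Pi_{h^k}(z)$ is a positive constant. Hence (1) holds for all $k$ on the diagonal, and therefore everywhere.

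In the toric case put $F_k(\rho)=\sum_\alpha e^{\langle\alpha,\rho\rangle}/\|s_\alpha\|^2_{h^k}$, where $e^{\rho_i}=|z_i|^2$. Then $\Pi_{h^k}=F_ke^{-k\varphi}$ with $h=e^{-\varphi}$, and the Laplace transform of $D_k\mu_k^z$ is $F_k(\rho+\cdot)/F_k(\rho)$. So the identity $\mu^z_k=D_{1/k}(\mu_1^z)^{*k}$ at any one point is equivalent to $F_k=C_kF_1^k$. Corollary \ref{CONV} follows. \qed

\section{Newton polytopes: Proof of Theorem \ref{EXP}}

Let $F=e^\varphi$ and let $P$ be the convex hull of $\acal$. For a facet $\Gamma$ of $P$, let $\ell_\Gamma\geq0$ be the affine function on $P$ which vanishes on $\Gamma$ and whose least positive value on $\acal$ is $1$.

\subsection{The exponents lie in a lattice}
Choose coordinates with $\ell_\Gamma(x)=x_1$, and write $\rho=(\rho_1,y)$ and $\tau=e^{\rho_1}$. For small $\tau$, locally uniformly in $y$, there is a convergent expansion
\begin{equation}\label{FACET}
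\varphi=\varphi_0(y)+\tau h_1(y)+\sum_{\gamma>1}\tau^\gamma h_\gamma(y),\qquad\Hess\varphi_0>0,\quad h_1>0.
\end{equation}
The exponents $\gamma$ lie in the semigroup generated by $\ell_\Gamma(\acal)$.

\begin{lem}\label{LATTICE}
If $S$ is an affine function of $\nabla\varphi$, then $\ell_\Gamma(\acal)\subset\Z$.
\end{lem}

\begin{proof}
Otherwise let $\gamma>1$ be the least non-integer in $\ell_\Gamma(\acal)$. Then $h_\gamma>0$. Write $\sim$ for equality modulo Laurent series in $\tau$ with integer exponents. We have $\det H=\tau h_1\det\Hess\varphi_0\,(1+o(1))$ and
$$\log\det H-\rho_1\sim\gamma^2\frac{h_\gamma}{h_1}\tau^{\gamma-1}+o(\tau^{\gamma-1}).$$
The entry $H^{11}$ of $H^{-1}$ begins with $(\tau h_1)^{-1}$, and its non-integer terms are $O(\tau^{\gamma-2})$. The other entries are bounded, with non-integer terms $O(\tau^{\gamma-1})$. Since $\pa_{\rho_1}^2\log\det H=o(1)$, formula \eqref{ABREU} gives
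$$S\sim-\gamma^2(\gamma-1)^2\frac{h_\gamma}{h_1^2}\tau^{\gamma-2}+o(\tau^{\gamma-2}).$$
But the non-integer terms of $\nabla\varphi$ are $O(\tau^\gamma)$, a contradiction.
\end{proof}

The linear parts of the $\ell_\Gamma$ span the dual space, so the differences of points of $\acal$ generate a lattice. We take it to be $\Z^m$ and translate $\acal$ into it. Then $F$ is a Laurent polynomial in $X=e^\rho$, and each $\ell_\Gamma$ is primitive.

\subsection{The value of the scalar curvature}
We define a {\it tower} on an $m$-dimensional lattice polytope $P\subset\R^m$, and its {\it weight}, by induction on $m$. A point has one tower, of weight $0$. For $m\geq1$ a tower consists of
\begin{itemize}
\item a Minkowski decomposition $P=aQ+R$, where $a$ is a positive integer and $Q,R$ are lattice polytopes with $r=\dim Q\ge1$;
\item a tower on the image $P'\subset\R^{m-r}$ of $P$ under the lattice projection along $Q$.
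\end{itemize}
Its weight is $r(r+1)/a$ plus the weight of the tower on $P'$.

\begin{prop}\label{VALUE}
Let $F$ be a Laurent polynomial with complex coefficients and $m$-dimensional Newton polytope $P$, and let $\varphi(\rho)=\log F(e^\rho)$. Then $\det\Hess\varphi\not\equiv0$. If $S=c+\langle\xi,\nabla\varphi\rangle$ with $c\in\C$ and $\xi\in\C^m$, then $\xi=0$ and $c$ is the weight of a tower on $P$. The first step of this tower comes from a factorization $F=f^aG$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Among the irreducible factors of $F$ choose one, $f$, whose Newton polytope $Q$ has the largest dimension $r$. Write $F=f^aG$ with $f\nmid G$, so that $P=aQ+R$. After a monomial change of variables, $f=f(X')$ with $X=(X',X'')\in(\C^*)^r\times(\C^*)^{m-r}$.

First, the hypersurface $Z=\{f(e^{\rho'})=0\}\subset\C^r$ has non-degenerate second fundamental form at a general point. Otherwise the general fibers of its Gauss map would be open pieces of affine subspaces of positive dimension \cite{FP}. The Gauss map is rational in $X'$, so these fibers are algebraic in $(\C^*)^r$, and hence are cosets of subtori. There are only countably many subtori, so $\{f=0\}$ would be invariant under one of them. This contradicts $\dim Q=r$. The second fundamental form is the Levi form of $t=f(e^{z'+w'})$, so $J'(t)\ne0$ at a general zero of $t$.

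Second, for general $X'\in\{f=0\}$ the polynomial $G(X',\cdot)$ has Newton polytope $P'$. Indeed, let $\sum_\beta f_\beta(X')X''^\beta$ be an irreducible factor of $G$, and suppose that $f$ divides some $f_\beta\neq0$. Then the Newton polytope of the factor has an $r$-dimensional slice parallel to $Q$. By maximality of $r$ it equals that slice, so the factor is $f_\beta X''^\beta$, contrary to $f\nmid G$. Thus no coefficient of any factor vanishes at $X'$, and the assertion follows.

By induction $\det\Hess''\log G\not\equiv0$ on $\{f=0\}$. Lemma \ref{POLE} now shows that $\det\Hess\varphi\not\equiv0$, and that $S$ is regular at a general point of $\{f=0\}$, with value $r(r+1)/a+S''(\log G)$. If $S=c+\langle\xi,\nabla\varphi\rangle$, then $\pa_{\xi'}f$ vanishes on $Z$. So $\xi'$ is tangent to $Z$ and lies in the kernel of its second fundamental form, whence $\xi'=0$. Therefore
$$S''(\log G)=c-\frac{r(r+1)}a+\langle\xi'',\nabla''\log G\rangle$$
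for general $X'\in\{f=0\}$, and the induction hypothesis applies to $G(X',\cdot)$.
\end{proof}

\subsection{Two opposite inequalities}
On a polytope with rational facet normals, let $d\sigma$ be the boundary measure defined on each facet by $d\sigma\wedge d\ell=\pm dx$, where $d\ell$ is the primitive integral conormal. We include a proof of Donaldson's inequality because $P$ need not be Delzant.

\begin{lem}\label{DON}
Let $\varphi$ be as in Theorem \ref{EXP}, with $S\equiv c$. Then $\int_{\pa P}u\,d\sigma\geq c\int_Pu\,dx$ for every continuous convex function $u$ on $P$.
\end{lem}

\begin{proof}
Use $x=\nabla\varphi$ as a coordinate on the interior of $P$. Put $Y_j=\pa_{\rho_j}\log\det H=\sum_i\pa_{x_i}H_{ij}$, so that $S=-\operatorname{div}_xY$. The matrix $H$ is the covariance of a probability measure on $\acal$, so it is bounded. By the Cauchy-Binet formula, $F^{m+1}\det H$ is an exponential sum with positive coefficients, so $Y$ is bounded.

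By \eqref{FACET} and Lemma \ref{LATTICE}, $(\tau,y)$ are smooth coordinates on $P$ near each interior point of a facet $\Gamma$. At such a point $H\,d\ell_\Gamma=0$ and $d\ell_\Gamma(Y)=1$. For smooth $u$ we have
$$\operatorname{div}_x(H\nabla u-uY)=\Tr(H\Hess u)+cu.$$
Integrate over homothetic copies of $P$ which exhaust its interior. Dominated convergence gives
$$\int_{\pa P}u\,d\sigma-c\int_Pu\,dx=\int_P\Tr(H\Hess u)\,dx,$$
which is non-negative for convex $u$. The general case follows by uniform approximation.
\end{proof}

\begin{lem}\label{SIMPLEX}
Let $Q\subset\R^r$ be an $r$-dimensional lattice polytope, and let $T=aQ+R$ be a polytope with rational facet normals, with $R$ convex. Then $\sigma(\pa T)\le\frac{r(r+1)}a\Vol(T)$. If equality holds, then $R$ is a point and $Q$ contains exactly $r+1$ lattice points.
\end{lem}

\begin{proof}
Let $q$ be the barycenter of $r+1$ affinely independent lattice points of $Q$. For every non-zero integral linear form $\ell$ we have $\ell(q)-\min_Q\ell\geq1/(r+1)$. So for any $p\in R$ the point $aq+p$ has lattice distance at least $a/(r+1)$ from every facet of $T$. Decomposing $T$ into cones with this vertex gives $\Vol(T)\ge\frac{a}{r(r+1)}\sigma(\pa T)$.

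If equality holds, all these distances are prescribed, so $aq+p$ does not depend on the choices. Hence $R$ is a point. Any further lattice point of $Q$ could be exchanged for one of the chosen ones, which would change $q$.
\end{proof}

\begin{lem}\label{TOWER}
Let $P$ have a tower of weight $c$ with first step $P=aQ+R$. Then there is a positive, continuous, log-convex function $u$ on $P$ such that
$$\int_{\pa P}u\,d\sigma\le c\int_Pu\,dx.$$
The inequality is strict unless $\dim R=m-r$ and $Q$ contains exactly $r+1$ lattice points.
\end{lem}

\begin{proof}
The fiber of $P$ over $y\in P'$ is $P_y=aQ+R_y$. Its volume $v(y)$ is positive and continuous on $P'$, and is log-concave by the Brunn-Minkowski inequality. Let $u'$ be the function on $P'$ given by induction, with $u'=1$ if $P'$ is a point. Put $u=u'(y)/v(y)$. This function is log-convex, and $\int_Pu\,dx=\int_{P'}u'\,dy$.

The facets of $P$ parallel to $Q$ are the preimages of the facets of $P'$. They contribute $\int_{\pa P'}u'\,d\sigma$ to $\int_{\pa P}u\,d\sigma$. On any other facet the primitive conormal restricts on the fibers to $n\geq1$ times a primitive form, so $d\sigma=n^{-1}d\sigma_y\,dy$. By Lemma \ref{SIMPLEX},
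\begin{align*}
\int_{\pa P}u\,d\sigma&\le\int_{\pa P'}u'\,d\sigma+\int_{P'}u'\,\frac{\sigma(\pa P_y)}{v(y)}\,dy\\
&\le\Big(c-\frac{r(r+1)}a\Big)\int_{P'}u'\,dy+\frac{r(r+1)}a\int_{P'}u'\,dy.
\end{align*}
Equality requires equality in Lemma \ref{SIMPLEX} for almost every $y$. Then almost every $R_y$ is a point, so $\dim R=m-r$, and $Q$ contains exactly $r+1$ lattice points.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{EXP}}
By Proposition \ref{VALUE}, $S$ is a constant $c$, which is the weight of a tower coming from $F=f^aG$. Log-convex functions are convex, so Lemma \ref{DON} forces equality in Lemma \ref{TOWER}. Hence $f$ has exactly $r+1$ terms, and the Newton polytopes of $f$ and $G$ span complementary subspaces. In suitable linear coordinates, and up to an exponential factor,
$$F=\big(1+c_1e^{\rho_1}+\dots+c_re^{\rho_r}\big)^a\,G(\rho_{r+1},\dots,\rho_m).$$
The coefficients of $F$ are positive, so the $c_i$ and the coefficients of $G$ are positive. A translation of $\rho$ makes $c_i=1$. Finally $S(\log G)=c-r(r+1)/a$ is constant, and we conclude by induction on $m$. \qed

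\subsection{Proof of Theorem \ref{MAIN}(1)}
We may assume that $\omega$ is torus invariant. Then so is the Hermitian metric $1/\sum|s_j|^2$, where the $s_j$ are the sections defining the immersion. Hence $\sum|s_j|^2=\sum c_\alpha|z^\alpha|^2$ on $M^o$, with $c_\alpha\ge0$. By Theorem \ref{EXP} the polytope of $M$ is a sum of simplices lying in complementary subspaces. It is Delzant, so the lattice splits accordingly and each summand is a multiple of a standard simplex. Thus $M$ is a product of projective spaces. \qed

\section{The zero divisor of the kernel}

From now on no symmetry is assumed. Let $\omega$ be induced by sections $s_0,\dots,s_N$ of $L$. Then $F(z,w)=\sum s_j(z)\overline{s_j(w)}$ is a holomorphic section of $L\boxtimes\bar L$ on $M\times\bar M$, where $\bar M$ is the conjugate manifold. We put $\varphi=\log F$ in local frames, so that $S=S(\varphi)$ is a rational function on $M\times\bar M$. Write
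$$\operatorname{div}F=\sum_ia_iD_i$$
with distinct prime divisors $D_i$. Since $F(z,z)>0$, {\it no $D_i$ meets the diagonal}.

\subsection{Slices and their fibrations}
It follows that the slices
$$D_i^w=\{z:(z,w)\in D_i\},\qquad D_{i,z}=\{w:(z,w)\in D_i\}$$
form flat families of non-zero effective divisors on $M$, without base points. Let $A_i$ and $B_i$ be their numerical classes. These are nef, and $L\equiv\sum a_iA_i$. A general slice is reduced. Its components are algebraically equivalent to each other, because $D_i$ is irreducible. Let $r_i-1$ be the rank of the Levi form at a general point of $D_i$.

\begin{lem}\label{FIB}
There is a morphism $\pi_i:M\to M_i$ with connected fibers onto a normal variety, of dimension $\nu_i$ say, with the following properties.
\begin{enumerate}
\item A curve $C$ is contracted by $\pi_i$ if and only if $A_i\cdot C=0$, and if and only if $B_i\cdot C=0$. The divisor $D_i$ is the preimage of a hypersurface $D_i'\subset M_i\times\bar M_i$.
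\item $A_i^k\not\equiv0$ if and only if $k\le\nu_i$.
\item If a local holomorphic vector field on one factor of $M\times\bar M$ is tangent to an open piece of $D_i$, then it is tangent to the fibers of $\pi_i$.
\item $r_i\le\nu_i$, and $r_i=1$ implies $\nu_i=1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A_i\cdot C=0$, then every $D_i^w$ contains $C$ or misses it, so $D_{i,z}$ is independent of $z\in C$. If $D_{i,z}$ is independent of $z\in C$, then it misses $C$, since $z\notin D_{i,z}$. Hence $B_i\cdot C=0$. By symmetry these three conditions are equivalent. Let $\pi_i$ be the Stein factorization of the morphism $z\mapsto D_{i,z}$ to the Hilbert scheme. This proves (1).

General slices meet properly. They are preimages of hypersurfaces of $M_i$ which have no common point and which meet every curve in $M_i$. This proves (2).

For (3), let $(z,w)$ be a general point of the open piece, and let $Z$ be the Zariski closure of the integral curve through $z$. Then $Z\times\Sigma\subset D_i$, where $\Sigma$ is the component of $D_{i,z}$ through $w$. So $Z\cap\Sigma=\emptyset$. Since $B_i$ is numerically a multiple of $\Sigma$, (1) shows that $\pi_i(Z)$ is a point. The other factor is treated in the same way.

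The inequality in (4) follows from (1). If the Levi form vanishes, then the hyperplane $\ker\pa_zt$ is locally independent of $w\in D_{i,z}$, where $t$ is an equation of $D_i$. Applying (3) to sections of this hyperplane field gives $\nu_i=1$.
\end{proof}

\subsection{The extremal vector field}
Assume from now on that $\omega$ is extremal, and let $V$ be the holomorphic gradient of $S$. The equation $\pa_{\bar j}S=V^ig_{i\bar j}$ continues to $\pa_w(S-V\varphi)=0$. Hence, for $z$ in a chart and all $w$,
\begin{equation}\label{EXT}
S(z,w)=V\log F(z,w)+(\text{a holomorphic function of }z).
\end{equation}
If $S$ has no pole along $D_i$, then $V$ is tangent to $D_i$, and so to the fibers of $\pi_i$. If $V=0$, then $S$ is constant and \eqref{AVG} holds.

\begin{prop}\label{NONDEG}
If some $r_i=m$, then $M\cong\CP^m$.
\end{prop}

\begin{proof}
We drop the index. By Lemma \ref{POLE}, $S=m(m+1)/a$ on $D$. Since $\nu=m$, we get $V=0$, and $A$ is nef and big. By Kawamata-Viehweg vanishing, $h^0(K_M+jA)$ is a polynomial of degree $m$ in $j\geq1$. So it is non-zero for some $j\le m+1$, and
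$$-K_M\cdot L^{m-1}\le jA\cdot L^{m-1}\le\frac{m+1}aL^m.$$
By \eqref{AVG} equality holds. Hence $A\equiv L/a$ is ample and $K_M+(m+1)A$ is trivial. The Kobayashi-Ochiai theorem \cite{KO} gives $M\cong\CP^m$.
\end{proof}

\section{Threefolds: Proof of Theorem \ref{MAIN}(2)}

Taking a product with $(\CP^{3-m},\omega_{FS})$, we may assume that $m=3$. By Lemma \ref{FIB} and Proposition \ref{NONDEG}, we may also assume that each pair $(\nu_i,r_i)$ is $(3,2)$, $(2,2)$ or $(1,1)$. We call an irreducible curve in a product of two curves {\it transverse} if it dominates both factors.

\subsection{The quadric}
Suppose that some component $D$, of multiplicity $a$, has $\nu=3$ and $r=2$.

Let $t$ be an equation of $D$ near a general point, and put $\theta=\pa_zt|_D=-\pa_wt|_D$. The restriction of $d\theta$ to $\ker\theta$ is given by the Levi form. Its kernel is the sum of a line in $TM$ and a line in $T\bar M$. By Darboux's theorem this kernel is integrable, and $\theta$ is a multiple of a contact form $\theta_0$ on the three-dimensional local leaf space. The leaves are open pieces of products of curves $C_\zeta\times C'_\zeta$. These curves are algebraic, since $C_\zeta\times\{w\}$ is a fiber of the rational map $(z,w)\mapsto(w,\ker\pa_wt)$ on $D$. We use the same letters for the normalizations of their closures. They form smooth families $z=z(\zeta,s)$ and $w=w(\zeta,s')$ near a general $\zeta$.

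\begin{lem}\label{TWIST}
The function $S$ is constant and equals $6/a+3/a'$, where $a'\geq1$ is the order of vanishing defined in \eqref{APRIME} below.
\end{lem}

\begin{proof}
Away from finitely many points of $C=C_\zeta$ and $C'=C'_\zeta$, the maps $z$ and $w$ are submersions. There we define covectors $\eta(\zeta,s)$ and $\eta'(\zeta,s')$ by $z^*\eta=\theta_0=-w^*\eta'$. Choose a frame $e_0,e_1,e_2$ of $TM$, depending on $(\zeta,s)$, with $\eta(e_0)=1$, $\eta(e_1)=0$ and $e_2=\pa_sz$. Choose $e'_0,e'_1,e'_2$ in the same way. On $\ker\theta_0$ write $dz\equiv\beta\,e_1$ modulo $e_2$ and $dw\equiv\beta'e_1'$ modulo $e_2'$. Thus $\beta(s)$ and $\beta'(s')$ are linear forms on the plane $\ker\theta_0$. Put $\Delta=\beta'\wedge\beta/d\theta_0$.

Let $t$ be any local equation of $D$, possibly at a singular point of $D$. Along the leaves $\pa_zt=\kappa\eta$ and $\pa_wt=\kappa\eta'$, with $\kappa$ holomorphic. Differentiating $\theta=\kappa\theta_0$ gives
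\begin{equation}\label{KAPPA}
\kappa=\Delta\cdot g(t)(e_1,e_1').
\end{equation}

The map $[\beta]:C\to\CP^1$ is non-constant for general $\zeta$. Otherwise $C_\zeta$ would stay fixed as $\zeta$ moves along the line field $\ker\beta$. The curves $C_\zeta$ would then foliate an open set of $M$, and a vector field tangent to them would be tangent to $D$. This contradicts Lemma \ref{FIB}(3). Likewise $[\beta']$ is non-constant. So $\Delta$ vanishes simply along some transverse curve $E\subset C\times C'$. The function $\psi=\log(\kappa^aF/t^a)$ on $C\times C'$ does not depend on the choice of $t$, and by \eqref{KAPPA}
\begin{equation}\label{APRIME}
a':=\operatorname{ord}_E(\kappa^aF/t^a)\ge1.
\end{equation}
Hence $\gamma=\pa_s\pa_{s'}\psi$ has a double pole along $E$. In particular $\gamma\not\equiv0$.

Near a general point of $D$ choose $t$ with $\kappa=1$, so that $\varphi-a\log t$ restricts to $\psi$. Then $\pa_zt=\eta$ is independent of $s'$, and $\pa_wt=\eta'$ is independent of $s$. Consequently, on $D$,
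$$g(t)(\cdot,e_2')=0,\qquad g(t)(e_2,\cdot)=0,\qquad g(\pa_{z_k}t)(e_2,e_2')=\pa_s\pa_{s'}\eta_k=0.$$
Extend the frames off $D$ so that $e_0t=e_0't=1$ and the other vectors annihilate $t$. The last display gives $g(t)(e_2,e_2')=O(t^2)$. In these frames
$$g(\log t)=\begin{pmatrix}-t^{-2}+O(t^{-1})&O(t^{-1})&O(1)\\O(t^{-1})&(t\Delta)^{-1}+O(1)&O(1)\\O(1)&O(1)&O(t)\end{pmatrix}.$$
So in place of \eqref{LEAD} we have $t^3\det g(b\log t+\chi)=-b^2\Delta^{-1}\pa_s\pa_{s'}\chi$ on $D$. The determinants of the frames are annihilated by $\pa_s\pa_{s'}\log$. The proof of Lemma \ref{POLE}, with $b=a+3\epsilon$, now shows that $S$ has no pole along $D$, and that
$$S=\frac6a-\frac1\gamma\,\pa_s\pa_{s'}\log\frac\gamma\Delta\qquad\text{on }C\times C'.$$
Since $\nu=3$, it follows that $V=0$. Near a general point of $E$ we have $\psi=a'\log\Delta$ and $\log(\gamma/\Delta)=-3\log\Delta$ modulo holomorphic functions. Evaluating on $E$ proves the lemma.
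\end{proof}

By \eqref{AVG} and Lemma \ref{TWIST}, $(K_M+2A)\cdot L^2<0$. We use Fujita's classification \cite[\S1 and \S4]{Fu89}. {\it If $A$ is nef and big on a smooth projective threefold $M$ and $K_M+2A$ is not pseudo-effective, then one of the following holds:
\begin{itemize}
\item[(i)] $|A|$ defines a birational morphism onto a variety $M'$ of minimal degree;
\item[(ii)] $(M,A)$ is birationally equivalent to a scroll $(\PP(\mathcal E),\ocal(1))$ over a curve of positive genus.
\end{itemize}}
\noindent In (ii) the pullbacks of the two bundles to a common resolution agree. In (i), $M'$ is a smooth quadric, the cone over the Veronese surface, or a rational normal scroll. The last class includes $\CP^3$ and the singular quadrics.

In case (i) $M$ is rational, so $\ocal(D)$ is an external tensor product. It is topologically trivial on the diagonal, so it equals $A\boxtimes\bar A$. Thus $D$ is defined by a sesquilinear form $t$ with $t(z,z)\ne0$ on $M'$. In case (ii) $M$ fibers over the curve, and the same argument applies to the general fibers, which $|A|$ maps birationally onto planes.

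{\it Scrolls do not occur.} For a scroll of either kind, $D$ has a local equation $t=v^Th(b,b')v'$. Here $b,b'$ are parameters on the base and $v,v'\in\C^3$. The matrix $h$ is invertible near the diagonal, because $t(z,z)\neq0$. We have
$$J(t)=\pm\det h\cdot v^T(h_{bb'}-h_bh^{-1}h_{b'})v'.$$
This vanishes on $\{t=0\}$ since $r=2$. So $\pa_{b'}(h_bh^{-1})$ is a scalar matrix, and the trace-free part $\Lambda$ of $h_bh^{-1}$ depends on $b$ alone. The vector field $\pa_b-(\Lambda^Tv)\cdot\pa_v$ is then tangent to $D$. This contradicts Lemma \ref{FIB}(3).

{\it The Veronese cone does not occur.} Use coordinates $(x,u)$ on $M'=\PP(1,1,1,2)$. Since $t$ does not vanish at the vertex, we may write
$$t=(u+q(x))(u'+q'(x'))+\tau(x,x'),$$
with $q,q'$ quadratic and $\tau$ of bidegree $(2,2)$. Then $J(t)=J(\tau)$. Taking $u=-q(x)$ shows that $\tau$ has no zero on the diagonal of $\CP^2$. Hence $\int(\frac i{2\pi}\pa\bar\pa\log\tau)^2=4$, so $J(\tau)\not\equiv0$. This gives $r=3$, a contradiction.

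So $M'$ is a smooth quadric. The form $t$ has rank at least four, since its kernel misses $M'$. If the rank were four, $D$ would be a generically finite pullback of the incidence divisor of $\CP^3$, and $r=3$. So $t$ is a perfect pairing of the two ambient spaces. Let $q,q'$ be the two quadratic forms. Then $J(t)$ vanishes exactly when the tangent hyperplanes pair degenerately, that is, when $\langle q'w,qz\rangle=0$. This bilinear form must be proportional to $t$. We may therefore identify the two quadrics so that $t=q(z,w)$.

The leaf through $(z,w)$ is then $C\times C$, where $C$ is the line joining $z$ and $w$. Along it $\pa_zt$ is $s-s'$ times a covector depending on $s$. So $E$ is the diagonal, and $\kappa$ vanishes simply there. Put $N=L-aA$, which is nef. Then \eqref{APRIME} gives $a'\le a+N\cdot C=L\cdot C$.

By Siu's criterion \cite[Theorem 2.2.15]{La}, $L-\epsilon N$ is big whenever $L^3>3\epsilon L^2\cdot N$. The curves $C$ cover $M$, so
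$$1-\frac a{L\cdot C}=\frac{N\cdot C}{L\cdot C}\le\frac{3N\cdot L^2}{L^3}=3-\frac{3aA\cdot L^2}{L^3}.$$
The divisor $K_M+3A$ is the effective Jacobian divisor of $M\to M'$. By \eqref{AVG},
$$S\le\frac{9A\cdot L^2}{L^3}\le\frac6a+\frac3{L\cdot C}\le\frac6a+\frac3{a'}=S.$$
So the Jacobian divisor is zero, and $M\cong M'$ is the quadric.

\subsection{An adjunction inequality}
We assume from now on that all $\nu_i\le2$. Put $L_i=a_iA_i$, so that $L\equiv\sum L_i$ and $L_i^3=0$.

Let $\Gamma_{ij}=D_i^w\cap D_j^{w'}$ for general $w,w'$. The fiber product $D_i\times_MD_j$ is flat over $M$ with reduced general fiber, so it is reduced and all its components dominate $M$. Hence $\Gamma_{ij}$ is empty or a reduced curve, with no component in any prescribed proper subvariety of $M$. Let $n_{ij}$ be the number of its irreducible components. By adjunction,
$$-(K_M+A_i+A_j)\cdot A_i\cdot A_j=2\chi(\ocal_{\Gamma_{ij}})\le2n_{ij}.$$
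Summing over ordered pairs gives
\begin{equation}\label{ADJ}
-K_M\cdot L^2\le2\sum_{i,j}a_ia_jn_{ij}+2\sum_i\frac{L_i^2\cdot L}{a_i}.
\end{equation}
Equality holds only if every $\Gamma_{ij}$ is a disjoint union of smooth rational curves.

We also use a consequence of Zariski's main theorem. Suppose that two fibrations with connected fibers, over normal bases of complementary dimensions, together define a finite map. If their general fibers have intersection number one, then this map is an isomorphism.

\subsection{\label{PRODSECT}The product $\CP^2\times\CP^1$}
Suppose that some $\nu_i=2$. Among such components let $D_1$ have the least multiplicity $a$. Let $C$ be a general fiber of $\pi_1$, and put $I=\{i:A_i\cdot C=0\}$. Call two smooth fibers $C,C'$ of $\pi_1$ {\it incident} if $C\times C'\subset D_1$. Incident pairs form an irreducible three-dimensional family. For a general such pair, let $t$ be a local equation of $D_1'$ and put $G=F/t^a$.

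In this subsection we assume that $G|_{C\times C'}$ vanishes along a transverse curve, to order $a'$ say. Then $a'\le L\cdot C$. Apply Lemma \ref{POLE} on $C\times C'$ with $r=1$, and then on $M\times\bar M$ with $r=2$. It shows that $S$ has no pole along $D_1$, and that $S|_{C\times C'}$ equals $6/a+2/a'$ on the transverse curve. By \eqref{EXT}, $V$ is tangent to $C$ and $V\log G$ has no pole along that curve. Hence $V=0$ and
\begin{equation}\label{LOWER}
S\ge\frac6a+\frac2{L\cdot C}.
\end{equation}

If $i,j\in I$, then $\Gamma_{ij}$ consists of smooth fibers of $\pi_1$, so $n_{ij}=L\cdot A_i\cdot A_j/L\cdot C$. If $i\notin I$, then no component of a general $D_i^w$ is swept out by fibers. So $D_i^w$ contains only finitely many smooth fibers, and a general $D_j^{w'}$ contains none of them. Thus $A_1$ is positive on each component of $\Gamma_{ij}$, and $n_{ij}\le A_1\cdot A_i\cdot A_j$. Put $L_I=\sum_{i\in I}L_i$. Since $a_i\geq a$ whenever $L_i^2\not\equiv0$, \eqref{ADJ} gives
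$$-K_M\cdot L^2\le\frac2aL_1\cdot L^2+\frac2{L\cdot C}L_I^2\cdot L+\frac2a\sum_iL_i^2\cdot L.$$
We have $L_I^3=0$, because $L_I\cdot C=0$. Expanding $L^3$ in the nef classes $L_i$ shows that
$$L_1\cdot L^2\le\tfrac23L^3,\qquad L_I^2\cdot L\le\tfrac13L^3,\qquad\sum_iL_i^2\cdot L\le\tfrac13L^3.$$
By \eqref{AVG} this is the reverse of \eqref{LOWER}, so equality holds throughout.

Equality in $L_1\cdot L^2\le\frac23L^3$ means that $(L-L_1)^2\cdot L=0$. So all $\pi_i$ with $i\ne1$ coincide with one fibration $\pi_2$ over a curve, and $(\pi_1,\pi_2)$ is finite. On a general fiber $\Phi$ of $\pi_2$ the class $A_1$ is ample, so $D_1^w\cap\Phi$ is connected. By the equalities for $\Gamma_{12}$, it is a smooth rational curve of self-intersection one. Thus $\Phi\cong\CP^2$ and $C\cdot\Phi=1$. The equality for $\Gamma_{11}$ shows that $C$ is rational. Hence $M\cong\CP^2\times\CP^1$.

\subsection{The flag manifold}
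We keep the notation of \S\ref{PRODSECT}, but now assume that $G|_{C\times C'}$ has no transverse zero for a general incident pair. We identify $\FF$ with the manifold of flags (point, line) in a projective plane $\PP$.

\begin{lem}\label{PLANE}
There are morphisms $\lambda:M\to\PP^*$ and $p':\bar M\to\PP$, and for each $j\notin I$ morphisms $p_j:M\to\PP$ and $\lambda_j':\bar M\to\PP^*$, such that as divisors
$$D_1=\{p'(w)\in\lambda(z)\},\qquad D_j=\{p_j(z)\in\lambda_j'(w)\}.$$
Moreover $\phi_j=(p_j,\lambda)$ maps $M$ onto $\FF$, and $\phi_j'=(p',\lambda_j')$ maps $\bar M$ onto $\FF$.
\end{lem}

\begin{proof}
Fix $j\notin I$. If $\nu_j=1$, the preimage of $D_j'$ in $C\times C'$ would be transverse. So $\nu_j=r_j=2$. The restriction of $D_j$ to $C\times C'$ is a sum of curves $\{z_0\}\times C'$ and $C\times\{w_0\}$, and both kinds occur. Denote the images of $z_0,w_0,C,C'$ under $\pi_j$ by $x_0,y_0,c,c'$. Then $\{x_0\}\times c'$ and $c\times\{y_0\}$ lie in $D_j'$.

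{\it Step 1: $(x_0,y_0)$ is a general point of $D_j'$.} The set $X(c')=\{x:\{x\}\times c'\subset D_j'\}$ is finite for general $c'$. Otherwise $D_j'$ would be swept out by products of curves, and its Levi form would vanish. Also $c$ meets $X(c')$ for every incident pair, since this is a closed condition.

Suppose that a general $c'$ were the image of a one-parameter family of fibers $C'$. A general $C$ is incident to a member of this family, because slices of $D_1'$ meet every curve. So some point of $X(c')$ lies on every general $c$. There are only finitely many such points $x$, and each slice $D'_{j,x}$ contains only finitely many curves $c'$. This is absurd. Thus $C'\mapsto c'$ is generically finite, and so is $C\mapsto c$. Hence $(x_0,y_0)$ determines $(C,C')$ up to finitely many choices. Step 1 follows since $\dim D_j'=3$.

In particular $c$ and $c'$ are the slices of $D_j'$ near $x_0$ and $y_0$, and the Levi form is non-zero there. So the curves $c$, and likewise the curves $c'$, pass through a general point in infinitely many directions.

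{\it Step 2: the slices $D_j^w$ are linearly equivalent.} Let $\tilde M_j$ be a resolution of $M_j$. A holomorphic one-form on $\tilde M_j$ whose pullback to one general $C$ vanishes has zero periods on all nearby fibers. So it vanishes on them, and hence is zero by Step 1. Therefore $\Pic^0(\tilde M_j)\to\Pic^0(C)$ has finite kernel. General slices of $D_j'$ avoid the singular points of $M_j$, and so have classes in $\Pic(\tilde M_j)$. As $w$ varies in $C'$, the divisor $D_j^w|_C$ does not change. Hence the class of the slice is constant along each general $c'$, and therefore constant.

By the see-saw principle, $D_j=\{\langle p_j(z),\lambda_j'(w)\rangle=0\}$ for linearly non-degenerate maps $p_j:M\to\PP(W)$ and $\lambda_j':\bar M\to\PP(W^*)$, where $W$ is a vector space. These are morphisms since the slices have no base points. They factor through finite maps on $M_j$ and $\bar M_j$.

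{\it Step 3: $\dim W=3$.} Let $\xi\in W^*$ lie in the span of $\lambda_j'(C')$, and regard $\langle p_j,\xi\rangle$ as a section on $M_j$. All these sections vanish at $x_0$, and their restrictions to $c$ are proportional. One of the restrictions has a simple zero at $x_0$, because the Levi form is non-zero. So if the differential of $\langle p_j,\xi\rangle$ vanishes at $x_0$, the section vanishes on $c$. Now move $C$ among the fibers incident to $C'$. The point $x_0\in X(c')$ stays fixed while $c$ sweeps out $M_j$, so $\xi=0$.

Thus the span has dimension two, and $\lambda_j'(C')$ is a line. The surface $\lambda_j'(\bar M)$ contains a two-parameter family of lines, so it is a plane. We put $\PP=\PP(W)$. By symmetry $p_j(C)$ is a line.

{\it Step 4.} For general $z\in C$ let $\lambda(z)$ be the line $p_j(C)$. For general $w\in C'$ let $p'(w)$ be the center of the pencil $\lambda_j'(C')$. These are dominant rational maps. For an incident pair we have $p'(w)=p_j(z_0)\in\lambda(z)$. So a general slice $D_1^w$ lies in a general member of the net defining $\lambda$. That member is irreducible by Bertini's theorem, so the two coincide. Hence the net has no base points and $\lambda$ is a morphism. The same holds for $p'$, and $D_1$ has the stated form. The equation of $D_1$ determines $\lambda$ and $p'$ up to a projective transformation, so we may take them independent of $j$. The maps $\phi_j,\phi_j'$ are onto $\FF$ by construction.
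\end{proof}

Number the components so that $b=a_2$ is least among the $a_j$ with $j\notin I$. Then $b\ge a$. Let $o\in\FF$ be general, and choose $z,w$ with $\phi_2(z)=o=\phi_2'(w)$. We claim that $D_1$ and $D_2$ are the only components through $(z,w)$.

The fibers of $\pi_1$ through $z$ and $w$ form a general incident pair, which excludes $i\in I\setminus\{1\}$. Let $j\notin I$ with $j\neq2$. If $p_j=p_2$ or $\lambda_j'=\lambda_2'$, then $\pi_j=\pi_2$. But $\pi_j$ determines $D_j$, since $\lambda$ maps a general fiber of $\pi_j$ onto the pencil through $p_j$, and $p'$ maps it onto the line $\lambda'_j$. Hence $p_j(z)\neq p_2(z)$ and $\lambda_j'(w)\ne\lambda_2'(w)$. The line $\lambda_j'(w)$ meets $\lambda(z)=\lambda_2'(w)$ only at $p'(w)=p_2(z)$, so it misses $p_j(z)$. This proves the claim.

Use $\phi_2$ and $\phi_2'$ as local coordinates. Then near $(o,o)\in\FF\times\FF$,
$$\varphi=\varphi_0+\psi,\qquad\varphi_0=a\log t_1+b\log t_2,$$
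where $t_1,t_2$ are the two incidence equations and $\psi$ is holomorphic. The function $\varphi_0$ is the complexified potential of a homogeneous metric on $\FF$. By \eqref{AVG} its scalar curvature is
$$S_0=\frac2a+\frac2b+\frac4{a+b}.$$
Let $\delta_\epsilon$ be a one-parameter subgroup of $SL_3$ which contracts the big cell to $o$ as $\epsilon\to0$. Its diagonal action changes $\varphi_0$ by constants, and $\psi\circ\delta_\epsilon$ tends to a constant. So $S\circ\delta_\epsilon\to S_0$ on $\{t_1t_2\neq0\}$. If $V(z)\neq0$, then $\epsilon^k\delta_\epsilon^*V$ tends to a vector field $V_0\ne0$ for some $k>0$, and \eqref{EXT} gives $V_0\varphi_0=0$. This is impossible, since $g(\varphi_0)$ is non-degenerate. As $z$ is general, $V=0$ and $S=S_0$.

Put $N=L-L_1$ and $\theta_i=3L_i\cdot L^2/L^3$, so that $\theta_1+\theta_2\le3$. For $j\notin I$ we have $A_1\cdot A_j^2=A_1^2\cdot A_j=\deg\phi_j$, and for $i\in I$ we have $A_1^2\cdot A_i=0$. Hence $A_1\cdot N^2\ge b\,A_1^2\cdot N$, and
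$$\theta_1=\frac{6L_1^2\cdot N+3L_1\cdot N^2}{3L_1^2\cdot N+3L_1\cdot N^2+N^3}\le1+\frac a{a+b}.$$
The divisor $K_M+2A_1+2A_2$ is the effective Jacobian divisor of $\phi_2$. By \eqref{AVG},
$$S\le\frac{2\theta_1}a+\frac{2\theta_2}b\le2\Big(1+\frac a{a+b}\Big)\Big(\frac1a-\frac1b\Big)+\frac6b=S_0.$$
So equality holds and $\phi_2$ is unramified. Since $\FF$ is simply connected, $M\cong\FF$.

\subsection{Completion of the proof of Theorem \ref{MAIN}}
It remains to treat the case where all $\nu_i=1$. Since $L$ is ample, we may number the components so that $\pi_2\ne\pi_1$. Let $C$ be a component of a general fiber of $(\pi_1,\pi_2)$. Put
$$I_1=\{i:\pi_i=\pi_1\},\qquad I_2=\{i:A_i\cdot C=0\},\qquad I_3=\{\text{all }i\},\qquad N_k=\sum_{i\in I_k}L_i.$$

We pass to three successive zero sets. Put $b_1=a_1$, and let $\Phi\times\Phi'\subset D_1$ be a general product of fibers of $\pi_1$. Restrict $F/t_1^{b_1}$ to it, where $t_i$ is a local equation of $D_i'$. The result vanishes to some order $b_2\geq1$ along a component of $D_2\cap(\Phi\times\Phi')$. Only the $D_i$ with $i\in I_2$ contribute to $b_2$, so $N_2|_\Phi\equiv eC$ with $e\geq b_2$. Divide by $t_2^{b_2}$ and restrict to a general product $C\times C'$ in that component. Any $D_i$ with $i\notin I_2$ then gives a transverse zero, whose total order $b_3$ is at most $L\cdot C$.

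Apply Lemma \ref{POLE} three times with $r=1$, starting on $C\times C'$. As in \S\ref{PRODSECT}, \eqref{EXT} shows in turn that $V$ is tangent to $\Phi$, that it is tangent to $C$, and that it vanishes. Hence
\begin{equation}\label{THREE}
S=\frac2{b_1}+\frac2{b_2}+\frac2{b_3}.
\end{equation}

The components of a non-empty $\Gamma_{ij}$ are general fibers of the Stein factorization of $(\pi_i,\pi_j)$, so they are numerically equivalent. Define the {\it type} of $(i,j)$ to be the least $k$ with $N_k\cdot\Gamma_{ij}>0$. By the bounds on the $b_k$, the class $N_k$ then has degree at least $b_k$ on each component. So \eqref{ADJ} gives
$$-K_M\cdot L^2\le\sum_{k=1}^3\frac{2T_k}{b_k},\qquad T_k=\sum_{(i,j)\text{ of type }k}\ \sum_{l\in I_k}L_i\cdot L_j\cdot L_l.$$

We claim that $T_k\le\frac13L^3$. Consider an unordered triple $\{i,j,l\}$ with $A_i\cdot A_j\cdot A_l>0$. It is not contained in $I_2$, and it has at most one element in $I_1$. It contributes $6L_i\cdot L_j\cdot L_l$ to $L^3$. It contributes $2L_i\cdot L_j\cdot L_l$ to $T_k$ for each of its elements which lies in $I_k$ and whose complementary pair has type $k$. We check that there is at most one such element.
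\begin{itemize}
\item For $k=1$ this is clear.
\item For $k=3$ the complementary pair lies in $I_2$, and only one pair can do so.
\item For $k=2$, suppose that both $j$ and $l$ qualify, with $j\notin I_1$. Then $A_1\cdot A_j$ is a positive multiple of $C$, and $A_1\cdot A_j\cdot A_i=0$. So $i\in I_2$ and the triple lies in $I_2$, which is impossible.
\end{itemize}
This proves the claim. By \eqref{AVG} and \eqref{THREE}, equality holds throughout.

Equality for $T_1$ and $T_3$ shows that every triple as above has one element in each of $I_1$, $I_2\setminus I_1$ and $I_3\setminus I_2$. Since $L$ is ample, $A_i\cdot A_j\equiv0$ whenever $i,j$ lie in the same one of these sets. So there are exactly three fibrations $\pi_1,\pi_2,\pi_3$, and together they define a finite map. All components of the $\Gamma_{ij}$ are smooth rational curves. Equality for $\Gamma_{13}$ shows that its components have intersection number one with $C$ on $\Phi$, so $\Phi\cong\CP^1\times\CP^1$. Equality for $\Gamma_{23}$ shows that its components have intersection number one with $\Phi$. Hence $M\cong(\CP^1)^3$, and Theorem \ref{MAIN} is proved. \qed

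\end{document}
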